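\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\zcal}{\mathcal{Z}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Av}{\operatorname{Av}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newtheorem{defin}[theo]{{\sc Definition}}

\title[Gaussian laws for Hecke eigenfunctions]
{Gaussian distribution laws for Hecke eigenfunctions of cat maps}
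\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the value distribution of Hecke eigenfunctions of quantum cat maps in the holomorphic representation. For every quantizable cat map of the $2$-torus, and along squarefree levels with many small split prime factors, we prove that almost all members of an explicit Hecke eigenbasis converge on the Planck scale to the Gaussian entire function. This is Berry's random wave law in phase space, with no randomness in the map or in the eigenfunctions. We then show that at prime level the semicircle law of the position representation does not carry over: averaged over conjugate maps, every limit law has Gaussian moments up to order six. Finally, on a torus of dimension $2m$, the distribution function of every Hecke eigenfunction at an inert prime lies within $m^{-1/2}+o(1)$ of the Gaussian one.
\end{abstract}

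\maketitle

\tableofcontents

\section{Introduction}

Berry \cite{Be} predicted that the eigenfunctions of a classically chaotic system behave locally like Gaussian random waves. When the quantum states are $L^2$-normalized holomorphic sections $\phi$ over a phase space of volume one, this means in particular that the distribution functions
$$D(t)=\vol\{z:|\phi(z)|^2>t\}$$
should tend to $e^{-t}$ (see \cite{NV}). Shiffman, Tate and Zelditch \cite{STZ} found the very different laws that hold for integrable systems on toric varieties. On the chaotic side they singled out the Hecke eigenfunctions of cat maps. Kurlberg and Rudnick \cite{KR2} had proved a semicircle law for these in the position representation, and the question raised in \cite{STZ} is what happens in the holomorphic one. The method of \cite{KR2} does not apply there, since at level $N$ the values are incomplete exponential sums of length about $\sqrt N$. The aim of this paper is to prove Gaussian laws for these eigenfunctions.

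We first describe the setting; details are in \S\ref{Background}. A \emph{cat map} is a hyperbolic matrix $A\in SL_2(\Z)$ acting on $\T^2=\R^2/\Z^2$. We impose the usual quantization condition $A\equiv I \bmod 2$. For odd $N$ the map is quantized by a unitary operator $U_N(A)$ on $\hcal_N=\ell^2(\Z/N)$ \cite{HB}. The \emph{Hecke operators} are the quantizations of the elements of $SL_2(\Z/N)$ that commute with $A$, and their normalized joint eigenvectors are the \emph{Hecke eigenfunctions} \cite{KR1}.

Fix a translation invariant complex structure on the torus. Each $\psi\in\hcal_N$ then becomes a theta function $\phi_\psi\in H^0(\T^2,L^N)$, whose distribution function we denote by $D_\psi$. Magnifying $\phi_\psi$ by $\sqrt N$ around a uniformly distributed point, in a frame with uniformly distributed phase, gives a random entire function $F_\psi$ (see \eqref{Fpsi}). The full form of Berry's prediction is that $F_\psi$ converges in law to the \emph{Gaussian entire function}
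$$F_\infty(\zeta)=\sum_{j\ge0}a_j\frac{\zeta^j}{\sqrt{j!}},$$
where the $a_j$ are independent standard complex Gaussians. This is also the scaling limit of random holomorphic sections \cite{BSZ}.

We call $N$ \emph{admissible} if it is squarefree and prime to $2((\tr A)^2-4)$. A prime $\ell\mid N$ is \emph{split} if $A$ is diagonalizable over $\F_\ell$, and \emph{inert} otherwise. The space $\hcal_N$ is the tensor product of spaces $\hcal_\ell$, $\ell\mid N$. All Hecke eigenspaces in $\hcal_\ell$ are lines, except for a single plane when $\ell$ is split. Borrowing a term from modular forms, we call it the \emph{old plane}. The normalizer of the Hecke group divides it into two lines, as an Atkin--Lehner involution does.

\begin{defin}
Let $\bcal_\ell$ be the orthonormal basis of $\hcal_\ell$ given by all these lines. The standard Hecke basis of $\hcal_N$ is $\bcal_N=\bigotimes_{\ell\mid N}\bcal_\ell$.
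\end{defin}

The basis $\bcal_N$ is determined by $A$ and $N$ up to phases. Our main result gives its scaling limit.

\begin{theo}\label{main}
Let $A$ be a cat map and let $N\to\infty$ through admissible integers.
\begin{itemize}
\item[{\rm (i)}] Suppose that
\begin{equation}\label{hyp}
\sum_{\ell\mid N,\ \ell\ {\rm split}}\frac1\ell\longrightarrow\infty .
\end{equation}
Then there are subsets $\bcal_N'\subset\bcal_N$ with $\#\bcal_N'/\#\bcal_N\to1$ such that, for every sequence $\psi_N\in\bcal_N'$ and every complex structure,
$$F_{\psi_N}\longrightarrow F_\infty$$
in law, in the topology of locally uniform convergence.

\item[{\rm (ii)}] Suppose only that the number of split primes $\ell\le\frac1{10}\log N$ dividing $N$ tends to infinity. Then the same convergence holds along subsets with $\#\bcal_N'=N^{1-o(1)}$.
\end{itemize}
\end{theo}

Condition \eqref{hyp} holds, for example, when $N$ is the product of the admissible primes up to $x$ and $x\to\infty$. The hypothesis of (ii) holds along a set of relative density one in the admissible integers. Both facts follow from the divergence of $\sum1/\ell$ over the split primes.

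Evaluating at $\zeta=0$ and applying Hurwitz's theorem, we obtain:

\begin{cor}\label{zeros}
For every sequence $\psi_N\in\bcal'_N$ we have $D_{\psi_N}(t)\to e^{-t}$ uniformly in $t\ge0$. Moreover the zeros of $\phi_{\psi_N}$, magnified by $\sqrt N$ around a uniformly distributed point, converge in law to the zeros of $F_\infty$.
\end{cor}

The semicircle law of \cite{KR2} concerns prime levels, to which we now turn. It says that at split primes, outside the old plane, the normalized squared amplitudes have the limit distribution function $D_{\rm sc}$ of $X^2$, where $X$ has the semicircle law on $[-2,2]$. The first three moments of $X^2$ are $1,2,5$. Those of the exponential law are $1,2,6$. So the first moment of $\phi_\psi$ that can separate the two laws is the sixth.

If $\psi$ is a Hecke eigenfunction of $A$ at level $p$ and $g\in SL_2(\F_p)$, then $U_p(g)\psi$ is a Hecke eigenfunction of the conjugate cat map $\gamma A\gamma^{-1}$, where $\gamma$ is any integral lift of $g$.

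\begin{theo}\label{prime}
Fix the complex structure. For each admissible prime $p$, let $\psi_p\in\hcal_p$ be a Hecke eigenfunction outside the old plane. Let $\nu_p$ be the law of $|\phi_{U_p(g)\psi_p}(z)|^2$, where $g\in SL_2(\F_p)$ and $z\in\T^2$ are uniformly distributed. Then $\{\nu_p\}$ is tight, and every limit point $\nu$ satisfies
$$\int t\,d\nu=1,\qquad\int t^2\,d\nu=2,\qquad\int t^3\,d\nu=6 .$$
Consequently the semicircle law fails in the holomorphic representation: there is $c>0$ such that, for all large $p$, at least a proportion $c$ of the elements $g$ satisfy
$$\sup_t|D_{U_p(g)\psi_p}(t)-D_{\rm sc}(t)|\ge c .$$
\end{theo}

In higher dimensions we can treat each eigenfunction at prime level separately.

\begin{theo}\label{high}
Let $A\in Sp_{2m}(\Z)$, $A\equiv I\bmod2$, and fix a compatible invariant complex structure on $\T^{2m}$. Let $p\to\infty$ through primes modulo which the characteristic polynomial of $A$ is irreducible. Then every sequence $\psi_p$ of Hecke eigenfunctions satisfies
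$$\limsup_{p\to\infty}\ \sup_{t\ge0}\,|D_{\psi_p}(t)-e^{-t}|\le\frac1{\sqrt m}.$$
\end{theo}

The distribution functions $D_{\rm sc}(t)$ and $e^{-t}$ differ by more than $0.105$ at $t=0.1$. Hence for $m\ge100$ no such sequence obeys the semicircle law.

The proof of Theorem \ref{main} uses no moment beyond the fourth. A basis vector lying in the old plane at $\ell$ is a sum of two pieces, each fixed by a different group of phase space translations. A bilinear Gauss sum estimate shows that rotating the phase of one piece against the other barely changes the value distribution (Lemma \ref{phase}). Under \eqref{hyp}, almost every basis vector has many of these approximate circle symmetries, and Stein's method turns them into a differential equation for the characteristic function. Theorem \ref{high} follows the same plan, with the translations of $\T^{2m}$ as the symmetries. For Theorem \ref{prime} we compute the sixth moment, and then use the metaplectic group to show that none of it escapes to infinity.

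These results do not settle the question of \cite{STZ} completely. We do not prove a Gaussian law for an individual eigenfunction at prime level on $\T^2$. The levels in Theorem \ref{main}(i) have density zero, and the proof depends on our choice of basis in the old planes. Some restriction is unavoidable, since other vectors in the old planes give the ``crystal'' eigenfunctions of Nonnenmacher \cite{No}, whose zeros form lattices.

We end the introduction by placing the results in the literature. The Gaussian model for Husimi functions and their zeros is due to Hannay \cite{Ha} and Nonnenmacher--Voros \cite{NV}. The Gaussian laws that we know of in chaotic settings all contain a random ingredient. Examples are random vectors in degenerate eigenspaces of cat and Walsh baker maps \cite{Sc,Sh}, Lagrangian states propagated under a random perturbation \cite{IV}, and eigenvectors of random regular graphs \cite{BS}. The closest deterministic result is Bourgain's theorem \cite{Bo} on certain Laplace eigenfunctions of the flat torus, an integrable system. There too, the Gaussian law comes from multiplicity created by split primes. To our knowledge, Theorem \ref{main} is the first proof of Berry's law for a full density subset of an explicit eigenbasis of a uniformly hyperbolic system.

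Two ideas are borrowed. The use of infinitesimal symmetries in Stein's method follows Meckes \cite{Me}, and the proof of Theorem \ref{high} adapts her argument to the exponential law (cf.\ \cite{CFR}). Lemma \ref{cubic} is an explicit case of the orthogonal symmetry of tensor powers of the Weil representation, described by Gross, Nezami and Walter \cite{GNW}.

\section{Background on theta functions and Hecke operators}\label{Background}

We work on $\T^{2m}$, although $m=1$ everywhere in the later sections except \S\ref{s-high}. Inner products are linear in the first variable, and $e(x)=e^{2\pi ix}$. Standard facts on the Heisenberg and metaplectic groups can be found in \cite{Fo}.

\subsection{The holomorphic representation}

For $z=(x,y)\in\R^{2m}$ let
$$W(z)f(t)=e(y\cdot t+x\cdot y/2)\,f(t+x).$$
With $\om(z,z')=x\cdot y'-y\cdot x'$ we have $W(z)W(z')=e(\om(z,z')/2)W(z+z')$. For $g\in Sp_{2m}(\R)$, the metaplectic operator $M(g)$ is the unitary operator, unique up to a phase, with $M(g)W(z)M(g)^{-1}=W(gz)$.

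Let $N$ be odd and $\hcal_N=\ell^2((\Z/N)^m)$. We identify $\psi\in\hcal_N$ with the distribution
$$N^{m/4}\sum_{j\in\Z^m}\psi(j)\,\delta_{j/\sqrt N}.$$
For $n=(a,b)\in\Z^{2m}$, the operator $W(n/\sqrt N)$ acts on $\hcal_N$ as $\epsilon(n)T(n)$, where $\epsilon(n)=(-1)^{a\cdot b}$ and
\begin{equation}\label{T}
T(a,b)\psi(j)=e_N\big(b\cdot(j+a/2)\big)\,\psi(j+a).
\end{equation}
Here $e_N(x)=e(x/N)$, and inside $e_N$ division by $2$ is performed in $\Z/N$. Thus $T(n)$ depends only on $n\bmod N$.

The Weil representation $U_N$ of $Sp_{2m}(\Z/N)$ is characterized up to phases by $U_N(g)T(n)U_N(g)^{-1}=T(gn)$. If $\gamma$ is integral and $\gamma\equiv I\bmod2$, then $M(\gamma)$ acts on $\hcal_N$ as $U_N(\gamma)$, up to a phase.

A complex structure is given by a point $\tau$ of the Siegel upper half space. Let $v\in L^2(\R^m)$ be the unit Gaussian with $\overline{v(t)}=c\,e(\tau t\cdot t/2)$, $c>0$. The section $\phi_\psi$ is the theta function
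$$\sum_{j\in\Z^m}\psi(j)\,e\big(\tau j\cdot j/2N+j\cdot(y-\tau x)\big),$$
and its pointwise Hermitian norm is $|\phi_\psi(z)|=|\ip{W(\sqrt Nz)\psi,v}|$.

It is convenient to replace $v$ by an arbitrary Schwartz function $u$. Let $z\in[0,\sqrt N]^{2m}$ and $\theta\in\R/2\pi\Z$ be independent and uniformly distributed, and put
\begin{equation}\label{xi}
\xi_\psi(u)=e^{i\theta}\ip{W(z)\psi,u}.
\end{equation}
We write $\E$ for the average over $z$ and $\theta$. This is integration over the circle bundle of $L^N$.

Let $\{h_\alpha\}$ be the Hermite basis with $h_0=v$. In suitable linear complex coordinates $\zeta=\zeta(w)$ on $\R^{2m}$, one has
$$W(-w)v=e^{-|\zeta|^2/2}\sum_\alpha\bar\zeta^\alpha h_\alpha/\sqrt{\alpha!}.$$
The magnified eigenfunction of the introduction is
\begin{equation}\label{Fpsi}
F_\psi(\zeta)=\sum_\alpha\xi_\psi(h_\alpha)\frac{\zeta^\alpha}{\sqrt{\alpha!}},
\qquad\mbox{so that}\quad
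e^{-|\zeta|^2/2}|F_\psi(\zeta)|=\Big|\phi_\psi\Big(\frac{z+w}{\sqrt N}\Big)\Big| .
\end{equation}

\subsection{Fourier analysis}

We shall use the orthogonality relations
\begin{align}
\int_{\R^{2m}}\ip{u_1,W(k)u_2}\overline{\ip{u_3,W(k)u_4}}\,dk&=\ip{u_1,u_3}\ip{u_4,u_2},\label{moyal}\\
N^{-m}\sum_{n\bmod N}\ip{T(n)f_1,f_2}\overline{\ip{T(n)f_3,f_4}}&=\ip{f_1,f_3}\ip{f_4,f_2}.\label{moyalN}
\end{align}
For a Schwartz function $u$, set $w_u(k)=\ip{u,W(k)u}$. This is again a Schwartz function.

\begin{lem}\label{basic}
\begin{itemize}
\item[{\rm (i)}] $\E\,\xi_\psi(u)\overline{\xi_{\psi'}(u')}=\ip{\psi,\psi'}\ip{u',u}$. In particular, $\xi_\psi$ extends continuously to $L^2(\R^m)$.
\item[{\rm (ii)}] The joint law of the variables $\xi_\psi(u)$ is unchanged if every $\psi$ is replaced by $T(n)\psi$, or if every $u$ is replaced by $W(w)u$.
\item[{\rm (iii)}] We have the Fourier expansion
$$\xi_\psi(u)\overline{\xi_{\psi'}(u)}=\sum_{n\in\Z^{2m}}\epsilon(n)\ip{T(n)\psi,\psi'}\,w_u(n/\sqrt N)\,e(-\om(z,n)/\sqrt N).$$
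\end{itemize}
\end{lem}

\begin{proof}
Explicitly,
$$\ip{W(x,y)\psi,u}=N^{m/4}e(-x\cdot y/2)\sum_j\psi(j)\,e(y\cdot j/\sqrt N)\,\overline{u(j/\sqrt N-x)} .$$
Averaging first in $y$ and then in $x$ gives (i).

Each substitution in (ii) translates $z$ and multiplies all the variables by a common phase. Translating $z$ by a vector of $\sqrt N\Z^{2m}$ only multiplies them by a common phase. These phases are absorbed by $\theta$, which proves (ii).

Finally, for $k=n/\sqrt N$ the commutation relation gives
$$e(\om(z,k))\,\xi_\psi(u)=\epsilon(n)\,\xi_{T(n)\psi}(W(k)u).$$
Applying (i) now yields the Fourier coefficients in (iii).
\end{proof}

\subsection{The standard Hecke basis}\label{s-hecke}

Let $m=1$ and let $N$ be admissible. By the Chinese remainder theorem, $\hcal_N=\bigotimes_{\ell\mid N}\hcal_\ell$, and $T(n)$ and $U_N(g)$ are tensor products. The factor of $T(n)$ at $\ell$ has the form \eqref{T}, with $e_N$ replaced by a nontrivial additive character of $\F_\ell$. We denote this character by $e_\ell$.

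The centralizer $C_\ell$ of $A$ in $SL_2(\F_\ell)$ is a cyclic group acting freely on $\F_\ell^2\setminus\{0\}$. If $\ell$ is inert, then $\#C_\ell=\ell+1$ and all Hecke eigenspaces are lines \cite[\S2]{GH2}.

If $\ell$ is split, then $\#C_\ell=\ell-1$. We use symplectic coordinates $(a,b)$ on $\F_\ell^2$ in which $A$ is diagonal, and the model of $\hcal_\ell$ in which \eqref{T} holds in these coordinates. Up to scalars, $C_\ell$ then acts by the dilations $\psi(j)\mapsto\psi(j/t)$. Its eigenspaces are the $\ell-2$ lines spanned by the nontrivial multiplicative characters, together with the old plane, which is spanned by
$$\delta=\mathbf 1_{\{0\}}\qquad\mbox{and}\qquad\hat\delta\equiv\ell^{-1/2}.$$
The normalizer of $C_\ell$ is generated by $C_\ell$ and the Fourier transform, which exchanges $\delta$ and $\hat\delta$. So the two old vectors of $\bcal_\ell$ are the orthonormal vectors
\begin{equation}\label{old}
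\psi_\ell^\pm=\frac{\delta\pm\hat\delta}{\sqrt{2\pm2\ell^{-1/2}}}.
\end{equation}

Theorems \ref{prime} and \ref{high} also use the following bound of Gurevich and Hadani \cite{GH1}, \cite[\S1.3]{GH2}. If a maximal torus of $Sp_{2m}(\F_p)$ acts irreducibly on $\F_p^{2m}$, and $\psi$ is a unit joint eigenvector of this torus, then
\begin{equation}\label{GH}
|\ip{T(n)\psi,\psi}|\le(2+o(1))\,p^{-m/2}\qquad\mbox{for all }n\not\equiv0\bmod p,
\end{equation}
uniformly as $p\to\infty$. For $m=1$, the bound \eqref{GH} also holds at split primes outside the old plane. Indeed, $\psi$ is then a normalized nontrivial multiplicative character. The matrix element equals $-1/(p-1)$ if $ab=0$, and Weil's bound shows that it is at most $2\sqrt p/(p-1)$ in modulus otherwise.

\section{Moments of Hecke eigenfunctions}\label{moments}

\subsection{Fourth moments at composite level}

Write an admissible $N$ as $N_1N_2$, where $N_1$ is the product of the prime factors $\ell\le y:=\frac1{10}\log N$. Then
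\begin{equation}\label{split}
N_1\le4^y\le N^{1/7},\qquad\sum_{\ell\mid N_2}\frac1\ell\le\frac{\log N}{y\log y}\longrightarrow0 .
\end{equation}
We write $\Av$ for the average over $\psi_2\in\bcal_{N_2}$. After this average, the fourth moments are Gaussian, whatever the components in $\hcal_{N_1}$ may be.

\begin{prop}\label{fourth}
Fix a Schwartz function $u$ with $\|u\|=1$. For unit vectors $f_1,\dots,f_4\in\hcal_{N_1}$, put $\xi_i=\xi_{f_i\otimes\psi_2}(u)$. As $N\to\infty$ through admissible integers,
$$\Av\E\,\xi_1\bar\xi_2\bar\xi_3\xi_4=\ip{f_1,f_2}\ip{f_4,f_3}+\ip{f_1,f_3}\ip{f_4,f_2}+o(1),$$
uniformly in $f_1,\dots,f_4$.
\end{prop}

The proof rests on the equidistribution of the weight
$$\rho(n)=\sum_{\psi_2\in\bcal_{N_2}}|\ip{T(n)\psi_2,\psi_2}|^2=\prod_{\ell\mid N_2}\rho_\ell(n),$$
where $\rho_\ell$ is the same sum over $\bcal_\ell$.

\begin{lem}\label{weight}
Uniformly in the residue class $n_0\in(\Z/N_1)^2$,
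$$\sum_{0\ne n\equiv n_0\ (N_1)}|w_u(n/\sqrt N)|^2\,\rho(n)=(1+o(1))\,\frac N{N_1^2}.$$
\end{lem}

\begin{proof}
We first estimate the local factors. Clearly $\rho_\ell(0)=\ell$. Let $n\not\equiv0\bmod\ell$, and let $P_\chi$ be the projections onto the Hecke eigenspaces of $\hcal_\ell$. The operators $T(cn)$, $c\in C_\ell$, are orthogonal in the Hilbert--Schmidt inner product and have squared norm $\ell$. Therefore
\begin{equation}\label{HS}
\sum_\chi\|P_\chi T(n)P_\chi\|_{HS}^2=\Big\|\frac1{\#C_\ell}\sum_{c\in C_\ell}T(cn)\Big\|_{HS}^2=\frac\ell{\#C_\ell}.
\end{equation}

If $\ell$ is inert, the left side of \eqref{HS} is $\rho_\ell(n)$. If $\ell$ is split, it is $\rho_\ell(n)$ plus the squared moduli of the two off-diagonal entries of $T(n)$ in the old plane. When $n=(a,b)$ with $ab\ne0$, the matrix elements of $T(n)$ among $\delta$ and $\hat\delta$ have modulus $0$ or $\ell^{-1/2}$, so this excess is $O(1/\ell)$. Thus in both cases
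$$\rho_\ell(n)\le\frac{\ell}{\ell-1}\quad(n\not\equiv0),\qquad\rho_\ell(n)=1+O(1/\ell)\quad(n\notin E_\ell),$$
where $E_\ell$ is a union of at most two lines through the origin of $\F_\ell^2$. Multiplying over $\ell\mid N_2$ and using \eqref{split}, we get
\begin{equation}\label{rho}
|\rho(n)-1|\le o(1)+2\sum_{\ell\mid N_2}\mathbf 1_{E_\ell}(n)+2\sum_{d\mid N_2,\ d>1}d\,\mathbf 1_{d\mid n}.
\end{equation}

Now let $R\ge1$, and consider the nonzero $n\equiv n_0\bmod N_1$ with $|n|_\infty\le R\sqrt N$. By fixing one coordinate, we see that the number of them lying in $E_\ell$ is
$$O\big(R^2(N/(N_1^2\ell)+\sqrt N)\big).$$
The number divisible by $d$ is $O(R^2N/(N_1d)^2+1)$, and it is zero if $d>R\sqrt N$. By the divisor bound, the two sums in \eqref{rho} therefore contribute at most
$$CR^2\Big(\frac N{N_1^2}\sum_{d\mid N_2,\ d>1}\frac1d+N^{1/2+o(1)}\Big).$$
By \eqref{split}, this is $o(R^2N/N_1^2)$ uniformly in $R$.

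Summing over dyadic $R$ and using the rapid decay of $w_u$, we may thus replace $\rho$ by $1$. What remains is a Riemann sum of mesh $N_1/\sqrt N\to0$ for the integral $\int|w_u|^2$, which equals $1$ by \eqref{moyal}.
\end{proof}

\noindent{\it Completion of the proof of Proposition \ref{fourth}.}
Put
$$B(n)=\ip{T(n)f_1,f_2}\overline{\ip{T(n)f_3,f_4}}.$$
This function depends only on $n\bmod N_1$. By Lemma \ref{basic}(iii) and Parseval's identity,
$$\Av\E\,\xi_1\bar\xi_2\bar\xi_3\xi_4=\frac1{N_2}\sum_{n\in\Z^2}B(n)\,|w_u(n/\sqrt N)|^2\rho(n).$$
The term $n=0$ equals $\ip{f_1,f_2}\ip{f_4,f_3}$. By Lemma \ref{weight}, the remaining terms give
$$\frac1{N_1}\sum_{n_0\bmod N_1}B(n_0)(1+o(1)).$$
By \eqref{moyalN} and the Cauchy--Schwarz inequality, $N_1^{-1}\sum|B(n_0)|\le1$. A further application of \eqref{moyalN} finishes the proof. \hfill\qedsymbol

\subsection{Sixth moments at prime level}\label{s-sixth}

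In this subsection $N=p$ and $\psi=\psi_p$ is as in Theorem \ref{prime}. We write $\xi_p=\xi_{U_p(g)\psi}$, and we include the average over $g\in SL_2(\F_p)$ in $\E$. Put
$$K(n)=\ip{T(n)\psi,\psi}.$$
By \eqref{GH}, $K(n)=O(p^{-1/2})$ for $n\not\equiv0$. By \eqref{moyalN}, $\sum_{n\in\F_p^2}|K(n)|^2=p$.

\begin{prop}\label{sixth}
For every Schwartz function $u$ and $j=1,2,3$, we have
$$\E|\xi_p(u)|^{2j}\longrightarrow j!\,\|u\|^{2j}.$$
\end{prop}

We need an identity that reduces a four-dimensional sum to a two-dimensional one.

\begin{lem}\label{cubic}
For $t\in\F_p$, let
$$S(t)=\sum_{n_1,n_2\in\F_p^2}K(n_1)K(n_2)K(-n_1-n_2)\,e_p(t\,\om(n_1,n_2)).$$
Then
$$S(t)=p\sum_{n\in\F_p^2}K\big((\tfrac12+t)n\big)\,K\big((\tfrac12-t)n\big)\,K(-n).$$
In particular, $S(\pm\frac12)=p^2$, and $S(t)=O(p^{3/2})$ for all other $t$.
\end{lem}

\begin{proof}
By \eqref{T},
$$K(a,b)=\sum_xe_p(bx)\,\psi(x+a/2)\,\overline{\psi(x-a/2)}.$$
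We insert this formula with $n_i=(a_i,b_i)$, put $a_3=-a_1-a_2$, and sum over $b_1$ and $b_2$. This gives
$$S(t)=p^2\sum_{x,a_1,a_2}\ \prod_{i=1}^3\psi(x_i+a_i/2)\,\overline{\psi(x_i-a_i/2)},$$
where $(x_1,x_2,x_3)=(x+ta_2,\,x-ta_1,\,x)$.

Now exchange the first two factors $\bar\psi$. Put $s=a_1+a_2$, $d=(a_2-a_1)/2$, and
$$c=(\tfrac12+t,\ \tfrac12-t,\ -1),\qquad q=\big(x+(t-\tfrac12)d,\ x+(t+\tfrac12)d,\ x\big).$$
The product then becomes $\prod_i\psi(q_i+c_is/2)\overline{\psi(q_i-c_is/2)}$. The map $(x,d)\mapsto q$ is a bijection onto the plane $c\cdot q=0$. Detecting this plane by $p^{-1}\sum_be_p(b\,c\cdot q)$, we obtain
$$S(t)=p\sum_{s,b}\prod_{i=1}^3K(c_is,c_ib),$$
which is the claimed identity. The last assertion follows from $K(-n)=\overline{K(n)}$ and the two properties of $K$ noted above.
\end{proof}

\noindent{\it Completion of the proof of Proposition \ref{sixth}.}
Assume $\|u\|=1$ and write $|\xi_p(u)|^2=1+f$, so that $\E f=0$. We must show that $\E f^2\to1$ and $\E f^3\to2$.

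For $n\not\equiv0\bmod p$, the average of $|K(gn)|^2$ over $g$ is $1/(p+1)$. Hence Lemma \ref{basic}(iii) gives $\E f^2\to\int|w_u|^2=1$.

For the third power, set $\mathbf w(k_1,k_2)=w_u(k_1)w_u(k_2)w_u(-k_1-k_2)$ and $n_3=-n_1-n_2$. Since $\prod_i\epsilon(n_i)=(-1)^{\om(n_1,n_2)}$, we have
\begin{equation}\label{f3}
\E f^3=\sum_{n_1,n_2,n_3\ne0}(-1)^{\om(n_1,n_2)}\,\mathbf w\Big(\frac{n_1}{\sqrt p},\frac{n_2}{\sqrt p}\Big)\ \E\prod_{i=1}^3K(gn_i).
\end{equation}
The group $SL_2(\F_p)$ acts simply transitively on the pairs with a given nonzero value of $\om$. So if $\om(n_1,n_2)=\kappa\not\equiv0\bmod p$, the last average in \eqref{f3} equals
$$\Psi(\kappa):=\frac1{p^2(p^2-1)}\sum_{t\in\F_p}S(t)\,e_p(-t\kappa).$$
We define $\Psi(\kappa)$ by this formula for every $\kappa$. By Lemma \ref{cubic}, $\Psi=O(p^{-3/2})$.

Fix a small $\ep>0$ and let $X=p^{1/2+\ep}$. Let $\zcal$ be the set of integer pairs with $|n_1|,|n_2|\le X$ and $p\mid\om(n_1,n_2)$. On $\zcal$ the determinant $a_1b_2-a_2b_1$ takes $O(p^{2\ep})$ values. By the divisor bound, each value is taken $O(X^2p^\ep)$ times. Thus
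\begin{equation}\label{Z}
\#\zcal=O(p^{1+5\ep}).
\end{equation}
In \eqref{f3}, the terms with $\max(|n_1|,|n_2|)>X$ are negligible, and each term from $\zcal$ is $O(p^{-3/2})$. Up to an error $o(1)$, we may therefore replace the average by $\Psi$ and sum over all $n_1,n_2$:
$$\E f^3=\frac1{p^2(p^2-1)}\sum_{t=0}^{p-1}S(t)\,\Theta(t)+o(1),$$
where
$$\Theta(t)=\sum_{n_1,n_2\in\Z^2}\mathbf w\Big(\frac{n_1}{\sqrt p},\frac{n_2}{\sqrt p}\Big)\,e\Big(\frac{(p-2t)\,\om(n_1,n_2)}{2p}\Big).$$

The sum over $n_2$ in $\Theta(t)$ is $O(p)$. By Poisson summation, it is negligible unless $|n_1|\le X$ and $(p-2t)n_1\equiv n'\bmod2p$ for some $n'$ with $|n'|\le X$. In that case $(n_1,n')\in\zcal$, and this pair determines $t$ if $n_1\ne0$. Hence \eqref{Z} gives
$$\sum_t|\Theta(t)|=O\big(p\,(p+\#\zcal)\big)=O(p^{2+5\ep}).$$
By Lemma \ref{cubic}, the terms with $t\not\equiv\pm\frac12$ contribute $O(p^{-1/2+5\ep})$ to $\E f^3$.

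For the two remaining terms, $p-2t=\pm1$ and $S(t)=p^2$. They are Riemann sums, converging to
$$\iint\mathbf w(k_1,k_2)\,e(\pm\om(k_1,k_2)/2)\,dk_1dk_2 .$$
The two integrals are equal, since $\mathbf w$ is symmetric. With the plus sign, the integral is $\ip{P^2u,u}=1$, where $P=\int w_u(k)W(k)\,dk$ is the orthogonal projection onto $u$. Thus $\E f^3\to2$. \hfill\qedsymbol

\section{Asymptotics of distribution functions}

\subsection{The Gaussian scaling limit}

We begin with the approximate symmetry supplied by an old plane.

\begin{lem}\label{phase}
Let $\ell\mid N$ be split, $f\in\hcal_{N/\ell}$, $u\in L^2(\R)$ and $\alpha,\beta\in\C$. Put
$$X=\alpha\,\xi_{\delta\otimes f}(u),\qquad Y=\beta\,\xi_{\hat\delta\otimes f}(u),$$
and let
$$G(\vartheta)=\E\exp\big(i\Re(e^{i\vartheta}X+e^{-i\vartheta}Y)\big).$$
Then for all real $\vartheta$,
$$|G(\vartheta)-G(0)|\le2\ell^{-1/2}+\ell^{-2}\|X\|_2\|Y\|_2 .$$
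\end{lem}

\begin{proof}
For $x\in\C$, expand
$$\exp(i\Re(e^{i\vartheta}x))=\sum_{j\in\Z}b_j(x)e^{ij\vartheta}.$$
Then $b_j(e^{is}x)=e^{ijs}b_j(x)$, and Parseval's identity gives
\begin{equation}\label{bessel}
\sum_j|b_j(x)|^2=1,\qquad\sum_jj^2|b_j(x)|^2=|x|^2/2 .
\end{equation}
Since $X$ and $Y$ share the uniform phase $e^{i\theta}$ of \eqref{xi},
$$G(\vartheta)=\sum_jc_j\,e^{2ij\vartheta},\qquad c_j=\E\,b_j(X)b_{-j}(Y).$$

By \eqref{T},
$$T(a,b)\delta=e_\ell(-ab/2)\,T(a,0)\delta,\qquad T(a,b)\hat\delta=e_\ell(ab/2)\,T(0,b)\hat\delta .$$
Define $X_a$ and $Y_b$ in the same way as $X$ and $Y$, with $T(a,0)\delta$ and $T(0,b)\hat\delta$ in place of $\delta$ and $\hat\delta$. Apply Lemma \ref{basic}(ii) to a translation which is $(a,b)$ modulo $\ell$ and $0$ modulo $N/\ell$. It shows that, for each $(a,b)\in\F_\ell^2$, the pair $(X,Y)$ has the same law as
$$\big(e_\ell(-ab/2)X_a,\ e_\ell(ab/2)Y_b\big).$$
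Averaging over $(a,b)$, we get
$$c_j=\E\ \frac1{\ell^2}\sum_{a,b\in\F_\ell}e_\ell(-jab)\,b_j(X_a)\,b_{-j}(Y_b).$$

If $\ell\nmid j$, the matrix $(e_\ell(-jab))_{a,b}$ has operator norm $\sqrt\ell$. Each $X_a$ has the law of $X$, and each $Y_b$ has the law of $Y$. Hence
$$|c_j|\le\ell^{-1/2}\|b_j(X)\|_2\|b_{-j}(Y)\|_2\qquad(\ell\nmid j).$$
By the first identity in \eqref{bessel}, these terms sum to at most $\ell^{-1/2}$. By the second identity,
$$\sum_{|j|\ge\ell}|c_j|\le\tfrac12\ell^{-2}\|X\|_2\|Y\|_2.$$
The lemma follows, since $|G(\vartheta)-G(0)|\le2\sum_{j\ne0}|c_j|$.
\end{proof}

Fix a Schwartz function $u$ with $\|u\|=1$ and a number $T\ge1$. For $\psi\in\bcal_N$, set
$$\chi_\psi(t)=\E\,e^{it\Re\xi_\psi(u)},\qquad
R_{u,T}(\psi)=\sup_{|t|\le T}\Big|t\chi_\psi'(t)+\frac{t^2}2\chi_\psi(t)\Big| .$$
The expression inside the supremum vanishes for the function $e^{-t^2/4}$, which is the characteristic function of the real part of a standard complex Gaussian.

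\begin{prop}\label{stein}
Suppose that $\psi_1\in\bcal_{N_1}$ has old components at $r\ge1$ primes. Then
$$\Av R_{u,T}(\psi_1\otimes\psi_2)\le C_T\,r^{-1/6}+o(1)$$
as $N\to\infty$, uniformly in $\psi_1$ and $r$.
\end{prop}

\begin{proof}
Write $\psi=\psi_1\otimes\psi_2$ and $\xi=\xi_\psi(u)$, and let $\ell$ run over the $r$ old primes of $\psi_1$. Let $\psi^{(\ell)}$ be the vector obtained from $\psi$ by changing the sign of $\hat\delta$ in the numerator of its factor \eqref{old} at $\ell$. This replaces $\psi_\ell^\pm$ by a multiple of $\psi_\ell^\mp$. The vectors $\psi^{(\ell)}$ are therefore mutually orthogonal. They satisfy $\|\psi^{(\ell)}\|^2=1+O(\ell^{-1/2})$, and they all have the same factor $\psi_2$. Put $\eta_\ell=\xi_{\psi^{(\ell)}}(u)$.

For $|t|\le T$, the function
$$G_\ell(\vartheta)=\E\exp\big(it\Re(\xi\cos\vartheta+i\eta_\ell\sin\vartheta)\big)$$
is of the form considered in Lemma \ref{phase}. Hence
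$$|G_\ell(\vartheta)-G_\ell(0)|\le C_T\ell^{-1/2}.$$
Differentiation gives $|G_\ell'''|\le C_TQ_\ell$, where $Q_\ell=1+\E|\xi|^4+\E|\eta_\ell|^4$. Comparing $G_\ell''(0)$ with the second difference quotient of step $\ell^{-1/6}$, we find that
\begin{equation}\label{G2}
|G_\ell''(0)|\le C_T\,\ell^{-1/6}Q_\ell .
\end{equation}
On the other hand, a direct computation gives
$$G_\ell''(0)=-t\chi_\psi'(t)-t^2\,\E\big[e^{it\Re\xi}(\Im\eta_\ell)^2\big].$$
Averaging this identity over $\ell$ and using \eqref{G2}, we obtain
\begin{equation}\label{R}
R_{u,T}(\psi)\le\frac{C_T}r\sum_\ell\ell^{-1/6}Q_\ell+\frac{T^2}2\,\E|V-1|,
\qquad V=\frac2r\sum_\ell(\Im\eta_\ell)^2 .
\end{equation}

We now average over $\psi_2$. By Proposition \ref{fourth}, $\Av Q_\ell=O(1)$. Since the $r$ primes are distinct, the first term of \eqref{R} has average $O_T(r^{-1/6})$.

For the second term, expand $(V-1)^2$ in monomials in the $\eta_\ell$ and $\bar\eta_\ell$. The sum of the absolute values of the coefficients is bounded independently of $r$. A monomial with unequal numbers of conjugated and unconjugated factors has mean zero. For the other monomials we use Lemma \ref{basic}(i) and Proposition \ref{fourth}. Up to $o(1)$, the value of $\Av\E(V-1)^2$ is thus the same as if the $\eta_\ell$ were independent complex Gaussians with variances $\|\psi^{(\ell)}\|^2$. In that case $V$ has mean $1+O(r^{-1/2})$ and variance $O(1/r)$. Hence
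$$\Av\E|V-1|=O(r^{-1/2})+o(1),$$
which completes the proof.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.}
Assume \eqref{hyp}, and choose $\psi_1\in\bcal_{N_1}$ uniformly. Its components at the split primes $\ell\mid N_1$ are old independently, with probabilities $2/\ell$. By \eqref{hyp} and \eqref{split}, the sum of these probabilities tends to infinity. By Chebyshev's inequality, there is $r_N\to\infty$ such that a proportion $1-o(1)$ of the $\psi_1$ have at least $r_N$ old components. Let $\bcal_N''$ be the set of all $\psi_1\otimes\psi_2$ with $\psi_1$ of this kind and $\psi_2\in\bcal_{N_2}$.

Under the hypothesis of (ii), choose $r_N$ split primes dividing $N_1$, with $r_N\to\infty$ and $r_N\le\log\log N$. In this case let $\bcal_N''$ consist of the basis vectors that are old at all the chosen primes. Then $\#\bcal_N''\ge Ny^{-r_N}=N^{1-o(1)}$.

In either case, Proposition \ref{stein} shows that the average of $R_{u,T}$ over $\bcal_N''$ tends to zero for each $u$ and $T$. Let $u$ run over a countable set of Schwartz functions dense in the unit sphere of $L^2(\R)$, and let $T$ run over the positive integers. By Markov's inequality and a diagonal argument, there are subsets $\bcal_N'\subset\bcal_N''$, with $\#\bcal_N'/\#\bcal_N''\to1$, on which each of these functions $R_{u,T}$ tends to zero uniformly.

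Let $\psi_N\in\bcal_N'$. Then the derivative of $e^{t^2/4}\chi_{\psi_N}(t)$ tends to zero uniformly on compact subsets of $\R\setminus\{0\}$. Since $|\chi_{\psi_N}(t)-1|\le|t|$, it follows that $\chi_{\psi_N}(t)\to e^{-t^2/4}$. By Lemma \ref{basic}(i) and density,
$$\E\,e^{i\Re\xi_{\psi_N}(u)}\longrightarrow e^{-\|u\|^2/4}\qquad\mbox{for every }u\in L^2(\R).$$

Take $u$ to be a finite linear combination of the Hermite functions of any complex structure. We see that the coefficients $\xi_{\psi_N}(h_j)$ converge jointly in law to independent standard complex Gaussians. Finally, $\E|F_{\psi_N}(\zeta)|^2=e^{|\zeta|^2}$, so the laws of the $F_{\psi_N}$ are tight by the Cauchy estimates and Montel's theorem. Hence $F_{\psi_N}\to F_\infty$ in law. \hfill\qedsymbol

\subsection{Limit laws at prime level}

We return to the notation of \S\ref{s-sixth}. Proposition \ref{sixth} alone does not exclude the semicircle law, because a few high peaks could account for the difference between $6$ and $5$. We now show that this cannot happen.

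By polarization, Proposition \ref{sixth} implies that all joint moments of degree at most six of the variables $\xi_p(u)$ converge to those of complex white noise $\xi_{\rm wn}$, the Gaussian field with the same covariance. Pass to a subsequence along which the finite-dimensional laws of $\xi_p$ converge to those of a field $\xi_\infty$. Moments of degree less than six pass to the limit. Fatou's lemma gives
\begin{equation}\label{fatou}
\E\,Q(\xi_\infty)\le\E\,Q(\xi_{\rm wn})
\end{equation}
for every nonnegative polynomial $Q$ of degree at most six. By Lemma \ref{basic}(ii), the law of $\xi_\infty$ is invariant under the operators $W(w)$. Because of the average over $g$, it is also invariant under $M(\gamma)$ for $\gamma$ in the principal congruence subgroup $\Gamma(2)$.

\begin{prop}\label{escape}
We have $\E|\xi_\infty(v)|^6=6$.
\end{prop}

\begin{proof}
Put $\xi^{\otimes3}(u_1\otimes u_2\otimes u_3)=\xi(u_1)\xi(u_2)\xi(u_3)$, and define the defect
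$$\Delta(\Upsilon)=\E|\xi_{\rm wn}^{\otimes3}(\Upsilon)|^2-\E|\xi_\infty^{\otimes3}(\Upsilon)|^2$$
on finite sums of such tensors. By \eqref{fatou}, $0\le\Delta(\Upsilon)\le6\|\Upsilon\|^2$. So $\Delta$ extends to a bounded positive Hermitian form on $L^2(\R)^{\otimes3}$. We must show that $\Delta(v^{\otimes3})=0$.

We first prove an upper bound. Let $u_0,u_1,\dots$ be orthonormal Schwartz functions, and put $a_j=\xi_\infty(u_j)$. For a finitely supported real sequence $(\beta_j)_{j\ge1}$, let
$$Z=\sum_{j\ge1}\beta_j(|a_j|^2-1).$$
Since $\E|a_0|^4=2$, we have
$$\sum_{j\ge1}\beta_j\,\Delta(u_0\otimes u_0\otimes u_j)=-\E\,|a_0|^4Z .$$
By \eqref{fatou}, $\E|a_0|^6\le6$ and $\E|a_0|^2Z^2\le\sum\beta_j^2$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{l2}
\sum_{j\ge1}\Delta(u_0\otimes u_0\otimes u_j)^2\le6 .
\end{equation}

Next, using the invariant probability measure on $\Gamma(2)\backslash SL_2(\R)$, set
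$$\bar\Delta(\Upsilon)=\int_{\Gamma(2)\backslash SL_2(\R)}\Delta(M(g)^{\otimes3}\Upsilon)\,dg .$$
By convexity, $\bar\Delta$ also satisfies \eqref{l2}. The associated positive operator commutes with every $M(g)^{\otimes3}$ and every $W(w)^{\otimes3}$.

We work in the Fock model, where $h_j=\zeta^j/\sqrt{j!}$ and $L^2(\R)^{\otimes3}$ consists of entire functions of $(\zeta_1,\zeta_2,\zeta_3)$. The metaplectic operators include the rotations $\zeta\mapsto e^{is}\zeta$, whose common fixed vectors in the tensor cube are the constants. Hence $v^{\otimes3}$ is an eigenvector of $\bar\Delta$, with some eigenvalue $\lambda\ge0$. It follows that $\bar\Delta$ acts as $\lambda$ on the closed span of the orbit of $v^{\otimes3}$.

Up to scalars, this orbit consists of the functions
$$\exp\Big(a\sum_i\zeta_i+b\sum_i\zeta_i^2\Big),\qquad a\in\C,\quad|b|<\tfrac12 .$$
Its closed span thus contains all polynomials in $\sum\zeta_i$ and $\sum\zeta_i^2$. These are exactly the polynomials invariant under the rotations $R_s$ of $\R^3$ about the axis $(1,1,1)$. Therefore $\bar\Delta\ge\lambda\Pi$, where $\Pi=\frac1{2\pi}\int_0^{2\pi}R_s\,ds$ is the projection onto the invariant functions.

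The diagonal entries of the matrix $R_s$ equal $(1+2\cos s)/3$. Since $h_0\otimes h_0\otimes h_j=\zeta_3^j/\sqrt{j!}$, we obtain
$$\bar\Delta(h_0\otimes h_0\otimes h_j)\ge\frac\lambda{2\pi}\int_0^{2\pi}\Big(\frac{1+2\cos s}3\Big)^jds\ge\frac{c\,\lambda}{\sqrt j}$$
with an absolute constant $c>0$. The sequence $j^{-1/2}$ is not square summable, so \eqref{l2} forces $\lambda=0$.

The continuous nonnegative function $g\mapsto\Delta((M(g)v)^{\otimes3})$ has integral $\lambda=0$. It therefore vanishes identically, and in particular at $g=I$.
\end{proof}

\noindent{\it Proof of Theorem \ref{prime}.}
The measure $\nu_p$ is the law of $|\xi_p(v)|^2$ and has mean one, so the family is tight. If $\nu_p\to\nu$ along a subsequence, pass to a further subsequence along which $\xi_p\to\xi_\infty$. Then $\nu$ is the law of $|\xi_\infty(v)|^2$, and its first three moments are given by Propositions \ref{sixth} and \ref{escape}.

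If the last assertion of the theorem failed, then along some subsequence the average over $g$ of $D_{U_p(g)\psi_p}$ would converge to $D_{\rm sc}$. This would produce a limit point with third moment $5$, which is impossible. \hfill\qedsymbol

\subsection{Tori of high dimension}\label{s-high}

The last theorem rests on an inequality valid for every theta function. Let $h_{(1)},\dots,h_{(m)}$ be the Hermite functions of degree one.

\begin{lem}\label{gradient}
For a unit vector $\psi\in\hcal_N$, put $V=\frac1m\sum_{j=1}^m|\xi_\psi(h_{(j)})|^2$. Then
$$\sup_{t\ge0}|D_\psi(t)-e^{-t}|\le\tfrac12\,\E|V-1| .$$
\end{lem}

\begin{proof}
Let $H(\zeta)=e^{-|\zeta|^2}|F_\psi(\zeta)|^2$, and put $H=H(0)$ and $a_j=\xi_\psi(h_{(j)})$. At $\zeta=0$ we have
$$\partial_j\bar\partial_jH=|a_j|^2-H,\qquad|\partial_jH|^2=H|a_j|^2 .$$
By \eqref{Fpsi}, the mean $\E\,\Phi(H(\zeta))$ does not depend on $\zeta$, for any smooth $\Phi$. Applying $\frac1m\sum_j\partial_j\bar\partial_j$ and writing $f(x)=x\Phi'(x)$, we get
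\begin{equation}\label{ward}
\E\,f'(H)V=\E\,f(H)
\end{equation}
for every smooth $f$ with $f(0)=0$.

As a function on the torus, $H$ is real analytic. It is not constant, because $\phi_\psi$ has zeros, so its level sets have measure zero. By approximation, \eqref{ward} therefore holds for
$$f(x)=e^{-t}-e^{-\max(t-x,0)}.$$
Away from $x=t$, this function satisfies $f'-f=\mathbf 1_{\{x>t\}}-e^{-t}$ and $-1\le f'\le0$. Since $\E V=1$, we conclude that
$$D_\psi(t)-e^{-t}=\E\big[f'(H)-f(H)\big]=\E\big[(f'(H)+\tfrac12)(1-V)\big],$$
and the lemma follows.
\end{proof}

\noindent{\it Proof of Theorem \ref{high}.}
For the primes in question, the Hecke group is a maximal torus acting irreducibly, so \eqref{GH} applies. Let $w=\frac1m\sum_jw_{h_{(j)}}$. By \eqref{moyal}, $\int|w|^2=1/m$. By Lemma \ref{basic}(iii),
$$\E(V-1)^2=\sum_{n\ne0}|\ip{T(n)\psi_p,\psi_p}|^2\,|w(n/\sqrt p)|^2 .$$
The terms with $n\equiv0\bmod p$ are negligible, because $w$ decays rapidly. By \eqref{GH}, the other terms contribute at most
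$$(4+o(1))\,p^{-m}\sum_{n\in\Z^{2m}}|w(n/\sqrt p)|^2\longrightarrow\frac4m .$$
Thus $\limsup\E|V-1|\le2/\sqrt m$, and Lemma \ref{gradient} gives the theorem. \hfill\qedsymbol

\end{document}
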